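# The Hausdorff measure of typical self-affine sets in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_t\subset\mathbb R^d$ be the attractor of the maps $x\mapsto A_ax+t_a$, with affinity dimension $s$. Suppose that $s<d$ is not an integer and that the matrices contract strongly enough, in terms of $d$, $s$ and their eccentricity. We prove that, for Lebesgue almost every $t$,
$$\text{bounded neighbourhood condition}\ \Longrightarrow\ \mathcal H^s(K_t)>0 .$$
Neither domination nor irreducibility is assumed, and for $s>d-1$ strong separation suffices. The measure is also finite if the matrices are diagonal or Zariski dense. In contrast, if they generate a dense semigroup modulo scalars and $s\le d-1$, then $\mathcal H^s(K_t)=0$ for every $t$. An example shows that the contraction hypothesis cannot be removed. Under the same hypothesis, $K_t$ has non-empty interior for almost every $t$ when $s>d$.

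## 1. Introduction

Once the Hausdorff dimension of a fractal is known, one wants to know whether its Hausdorff measure in that dimension is zero, positive and finite, or infinite. For a self-similar set, the measure in the similarity dimension is finite, and it is positive exactly when the open set condition holds [13, 22]. For self-affine sets, most known answers concern planar carpets. Lalley and Gatzouras [17] showed that their carpets have positive finite measure precisely when the fibres are uniform. Peres [20] proved that all other Bedford–McMullen carpets have infinite measure, and Qiu and Wang [21] extended this alternative to Barański carpets. These results depend on a grid, which almost every translation of the pieces destroys. Our aim is to treat those other translations, in every dimension and for general linear parts.

Let $\mathbf A=(A_1,\dots,A_m)$, $m\ge2$, be invertible $d\times d$ matrices of norm less than one. For $t=(t_1,\dots,t_m)\in\mathbb R^{dm}$, put $T_a(x)=A_ax+t_a$, and let $K_t=\bigcup_aT_a(K_t)$ be the attractor. Write $\alpha_1\ge\dots\ge\alpha_d$ for singular values, and
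$$\varphi^s=\alpha_1\cdots\alpha_k\,\alpha_{k+1}^{\,s-k}\quad(k<s\le k+1\le d),\qquad \varphi^s=|\det|^{s/d}\quad(s>d).$$
From now on $s$ is the *affinity dimension*, the number for which $\sum\varphi^s(A_{a_1}\cdots A_{a_n})$ has exponential growth rate zero.

Falconer [9] and Solomyak [23] proved that $\dim_{\rm H}K_t=\min\{s,d\}$ for almost every $t$ if all $\|A_a\|<1/2$. Versions of this formula for individual separated systems were obtained in [3, 18]. Much less is known about $\mathcal H^s(K_t)$. For dominated planar systems, its positivity was characterized by Bárány, Käenmäki and Yu [5] when $s\le1$, and by Bárány [2] when $s>1$. Under a separation condition, Bárány's criterion requires uniformly bounded densities for a family of projections of the Käenmäki measure. He verified it almost everywhere in some triangular families, and asked whether positivity is typical in general.

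We give a positive answer for strongly contracting systems, and show that without this restriction the answer is negative. The *strong contraction condition*, with parameters $\varepsilon\in(0,\frac12)$ and $\rho\in(0,1)$, is
$$\rho^{1/\varepsilon}\le\alpha_d(A_a)\le\alpha_1(A_a)\le\rho\ \text{ for all }a,\qquad s\le\frac1\varepsilon,\qquad \operatorname{dist}(s,\{0,1,\dots,d\})\ge\varepsilon. \tag{s.c}$$
If $s\notin\{1,\dots,d\}$, the iterates of $\mathbf A$ satisfy it with a fixed $\varepsilon$ and with $\rho\to0$.

Three further conditions are defined in Section 2. The *bounded neighbourhood condition* (b.n) concerns $t$; it follows from strong separation when $s>d-1$. *Zariski density* (z.d) and the stronger *dense semigroup condition* (d.s) concern only $\mathbf A$.

**Theorem 1.1.** *For all $d\ge1$ and $\varepsilon\in(0,\frac12)$ there is $\rho_0\in(0,\frac12)$ such that the following holds. Suppose that $\mathbf A$ satisfies* (s.c) *with $\rho\le\rho_0$, and that $s<d$. Then, for Lebesgue almost every $t$,*
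$$\text{(b.n)}\ \Longrightarrow\ \mathcal H^s(K_t)>0. \tag{a}$$
*If in addition $\mathbf A$ is diagonal or satisfies* (z.d), *then for almost every $t$,*
$$\text{(b.n)}\ \Longrightarrow\ 0<\mathcal H^s(K_t)<+\infty. \tag{b}$$

**Theorem 1.2.** *Let $d\ge2$ and suppose that $\mathbf A$ satisfies* (d.s). *Then $\mathcal H^s(K_t)=0$ for every $t$ in each of the following cases:*

(a) *$s\le d-1$;*

(b) *$d-1<s<d$, and $A_1=A_2=\lambda I$ for some $\lambda>0$ with $\lambda^{s-d+1}>1/2$.*

Part (a) applies to a non-empty open set of tuples (Proposition 7.2). Part (b) forces $\rho_0\to0$ as $\varepsilon\to0$ when $d\ge2$ (Example 7.1). Together the two theorems locate a threshold at $s=d-1$.

**Corollary 1.3.** *Let $d\ge2$ and $s<d$. Suppose that $\mathbf A$ satisfies* (d.s), *and* (s.c) *with $\rho\le\rho_0$. For almost every strongly separated $t$ we have $\dim_{\rm H}K_t=s$, and*
$$0<\mathcal H^s(K_t)<+\infty\iff s>d-1,\qquad\quad \mathcal H^s(K_t)=0\iff s<d-1 .$$

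*Proof.* The dimension is given by the Falconer–Solomyak theorem. Apply Theorem 1.1(b) with Lemma 2.1 if $s>d-1$, and Theorem 1.2(a) otherwise. ∎

Our second aim concerns interior points. If $s>d$ and all $\|A_a\|<1/2$, then $K_t$ has positive Lebesgue measure for almost every $t$ [14]. Feng and Feng [11] obtained interior points under conditions which, for similarities, amount to $s>2d$. For strongly contracting systems we reach the optimal threshold $d$ up to $\varepsilon$.

**Theorem 1.4.** *Suppose that $\mathbf A$ satisfies* (s.c) *with $\rho\le\rho_0$. For almost every $t$ the following hold.*

(a) *If $s>d$, then $K_t$ carries a self-affine measure with Hölder continuous density. In particular, $K_t$ has non-empty interior.*

(b) *If $1\le k<s<k+1\le d$ and* (z.d) *holds, then the orthogonal projection of $K_t$ onto every $k$-dimensional subspace has non-empty interior.*

Theorems 1.1 and 1.4 come from one estimate, Proposition 4.1. It bounds the mass of all fibres at once, and so plays the role that uniform fibres play for carpets. We take $t$ to be Gaussian and estimate high moments, in the spirit of Berman's local nondeterminism [7]. Moments were also used for randomly perturbed self-similar measures [6], where infinitely many independent variables are available. Here there are only $dm$ variables, and each is reused at every scale. The new observation is that $q$ given points of $K_t$ constrain only a number of letters depending on $q$ and $d$, but not on $m$ (Lemma 3.2). The proof of Theorem 1.2 adapts an idea of Eroğlu [8] and Farkas [10] on projections of self-similar sets with dense rotations.

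Some questions remain open. Our $\rho_0$ is very small, and we do not find the best value. We do not prove that (b.n) is almost surely necessary. The grid-aligned sponges asked about in [21] form a null set of translations and are not covered.

Section 2 states the conditions and Section 3 collects two preparatory lemmas. Proposition 4.1 is proved in Section 4, Theorems 1.1 and 1.4 in Section 5, and Theorem 1.2 in Section 6. Section 7 contains examples.

## 2. Conditions

Let $\Sigma=\{1,\dots,m\}^{\mathbb N}$. For a finite word $u=u_1\cdots u_n$, possibly empty, write $|u|=n$, $A_u=A_{u_1}\cdots A_{u_n}$ and $T_u=T_{u_1}\circ\dots\circ T_{u_n}$. Let $[u]$ be its cylinder, and let $u^-$ be $u$ without its last letter. The prefix of $\omega$ of length $i$ is $\omega|_i$. Then $K_t=\Pi_t(\Sigma)$, where
$$\Pi_t(\omega)=\sum_{i\ge0}A_{\omega|_i}\,t_{\omega_{i+1}} .$$

Put $S_n=\sum_{|u|=n}\varphi^s(A_u)$. Since $\varphi^s$ is submultiplicative, $S_n\ge1$ and $S_n^{1/n}\to1$. When $s\le d$, we write $s=k+\sigma$ with $k$ an integer and $0<\sigma\le1$. Covering an ellipsoid by balls of radius $\alpha_{k+1}$ gives
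$$\mathcal H^s_\infty\big(M B(0,1)\big)\le C\varphi^s(M). \tag{2.1}$$

For $0<r<1$, let $\Delta_r=\{u:\alpha_{k+1}(A_u)\le r<\alpha_{k+1}(A_{u^-})\}$. The cylinders of these words partition $\Sigma$. Following the planar definition in [1], the *bounded neighbourhood condition* is
$$\sup_{x,r}\#\{u\in\Delta_r:\ T_u(K_t)\cap B(x,r)\ne\emptyset\}<+\infty. \tag{b.n}$$
We call $t$ *strongly separated* if the sets $T_a(K_t)$ are pairwise disjoint.

**Lemma 2.1.** *Condition* (b.n) *holds in each of the following cases:*

(a) *$k=d-1$ and $t$ is strongly separated;*

(b) *each $A_a$ is diagonal with entries of non-increasing modulus, and the projections of the sets $T_a(K_t)$ to the first $k+1$ coordinates are pairwise disjoint.*

*Proof.* In both cases there is $c>0$ such that $|A_p(x-y)|\ge c\,\alpha_{k+1}(A_p)$ for all words $p$ and all $x\in T_a(K_t)$, $y\in T_b(K_t)$ with $a\ne b$. The longest common prefix $p$ of two different words of $\Delta_r$ satisfies $\alpha_{k+1}(A_p)>r$. So the sets $T_u(K_t)$, $u\in\Delta_r$, are $cr$-separated. ∎

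Let $\mathcal G=\{\lambda A_u:\lambda>0,\ u\text{ a finite word}\}$. The remaining conditions are
$$\mathcal G\text{ is Zariski dense in }GL_d(\mathbb R), \tag{z.d}$$
$$\text{the closure of }\mathcal G\text{ contains }SL_d(\mathbb R). \tag{d.s}$$
Clearly (d.s) implies (z.d). The latter holds on an open dense set of tuples; see [4].

## 3. Observations on the natural measures and coefficient vectors

### 3.1. The natural measures

Assume $s\le d$. Let $\mathbf X=(X,Y)$ be a pair of linear operators on $\bigwedge^k\mathbb R^d$ and $\bigwedge^{k+1}\mathbb R^d$. For a $d\times d$ matrix $M$, set
$$\|\mathbf X\|_s=\|X\|^{1-\sigma}\|Y\|^\sigma,\qquad \mathbf XM=(XM^{\wedge k},\,YM^{\wedge(k+1)}).$$
We identify $M$ with the pair $(M^{\wedge k},M^{\wedge(k+1)})$, so that $\|M\|_s=\varphi^s(M)$. The next lemma uses Patterson's construction [19] to replace the Käenmäki measure [15] by a continuous family of measures. Part (d) is the usual quasi-multiplicativity argument, as in [16].

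**Lemma 3.1.** *There are finite Borel measures $\mu_{\mathbf X}$ on $\Sigma$ with the following properties.*

(a) *$\mu:=\mu_I$ is a probability measure, and $\mu_{\mathbf X}([v])\le\|\mathbf XA_v\|_s$.*

(b) *$\mu_{\mathbf X}([uv])=\mu_{\mathbf XA_u}([v])$. For $c>0$, $\mu_{(cX,cY)}=c\,\mu_{(X,Y)}$ and $\mu_{cM}=c^s\mu_M$.*

(c) *If $\sigma<1$ and $X,Y,X',Y'$ have norm at most one, then in total variation*
$$\|\mu_{(X,Y)}-\mu_{(X',Y')}\|\le\|X-X'\|^{1-\sigma}+\|Y-Y'\|^\sigma .$$

(d) *Under* (z.d) *there is $c>0$ such that $\mu_M([v])\ge c\,\varphi^s(MA_v)$ for all invertible $M$ and all $v$.*

*Proof.* For $0<z<1$, the sum $S(z)=\sum_{n\ge0}z^nS_n$ is finite, and it tends to infinity as $z\to1$. Define
$$g_z(\mathbf X)=S(z)^{-1}\sum_wz^{|w|}\|\mathbf XA_w\|_s .$$
Then $0\le g_z(\mathbf X)\le\|\mathbf X\|_s$, $g_z(I)=1$, and
$$g_z(\mathbf X)=\|\mathbf X\|_s/S(z)+z\sum_ag_z(\mathbf XA_a).$$
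Let $g$ be the pointwise limit of $g_z$ along an ultrafilter converging to $z=1$. Then $g(\mathbf X)=\sum_ag(\mathbf XA_a)$, so $\mu_{\mathbf X}([v])=g(\mathbf XA_v)$ defines a measure. Parts (a) and (b) follow.

Let $h$ be the right side in (c), and $\mathbf X'=(X',Y')$. For every $M$ we have $\big|\|\mathbf XM\|_s-\|\mathbf X'M\|_s\big|\le h\varphi^s(M)$. Hence
$$\sum_{|v|=n}|g_z(\mathbf XA_v)-g_z(\mathbf X'A_v)|\le hz^{-n}.$$
Letting $z\to1$ and then $n\to\infty$ proves (c).

For (d), let $X,X',Y,Y'$ have norm one. Exterior powers are irreducible representations of $GL_d$, so the homogeneous polynomial maps $A\mapsto XA^{\wedge k}X'$ and $A\mapsto YA^{\wedge(k+1)}Y'$ are non-zero. By (z.d), both are non-zero at some $A_p$. By compactness there are a finite set $\mathcal P$ of words and $c'>0$ such that
$$\max_{p\in\mathcal P}\varphi^s(MA_pA_w)\ge c'\varphi^s(M)\varphi^s(A_w)$$
for all invertible $M$ and all $w$. Multiplying by $z^{|w|}/S(z)$, summing over $w$ and letting $z\to1$ gives $\#\mathcal P\cdot g(M)\ge c'\varphi^s(M)$. ∎

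### 3.2. Coefficient vectors

View $t$ as a $d\times m$ matrix, with the Euclidean norm, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. For a finite or infinite word $u$ and $\eta\in\mathbb R^d$, define the $d\times m$ matrix
$$Z(u,\eta)=\sum_{0\le i<|u|}(A_{u|_i}^{\mathsf T}\eta)\,e_{u_{i+1}}^{\mathsf T}.$$
Then
$$\langle\eta,\Pi_t\omega\rangle=\langle Z(\omega,\eta),t\rangle,\qquad Z(u\omega,\eta)=Z(u,\eta)+Z(\omega,A_u^{\mathsf T}\eta). \tag{3.1}$$
As $\eta$ varies, the rows of $Z(u,\eta)$ span a subspace $W(u)\subset\mathbb R^m$ of dimension at most $d^2$.

Fix a positive integer $q$. Given words $u^1,\dots,u^l$ with $l\le q$, let $P$ be the orthogonal projection onto $\sum_jW(u^j)$, and put
$$\mathcal B(u^1,\dots,u^l)=\{a:\ |Pe_a|>1/(10q)\}.$$
This set is a Borel function of the words. Since $\sum_a|Pe_a|^2\le d^2q$,
$$\#\mathcal B(u^1,\dots,u^l)\le N:=100d^2q^3. \tag{3.2}$$

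**Lemma 3.2.** *Assume that all $\|A_a\|\le\rho\le1/(10q)$. For $j\le l$, let $\omega^j\in\Sigma$, let $\eta_j\in\mathbb R^d$, and let $u^j$ be a prefix of $\omega^j$, possibly all of it. When $u^j$ is finite, let $a_j$ be the next letter of $\omega^j$ and put $\zeta_j=|A_{u^j}^{\mathsf T}\eta_j|$. Suppose that $\zeta_{j_0}$ is the largest of these numbers, that $a_{j_0}$ differs from the other $a_j$, and that $a_{j_0}\notin\mathcal B(u^1,\dots,u^l)$. Then*
$$\Big|\sum_jZ(\omega^j,\eta_j)\Big|\ge\tfrac12\zeta_{j_0}.$$

*Proof.* Write $a=a_{j_0}$ and $\zeta=\zeta_{j_0}$. By (3.1), the sum equals $Z'+Z''$, where $Z'=\sum_jZ(u^j,\eta_j)$ and $Z''$ is the contribution of the remaining letters. We have $|Z''|\le2q\zeta$.

Among the leading terms of the tails, only the one with index $j_0$ lies in column $a$. All later terms together have norm at most $2q\rho\zeta$. Thus $|Z''e_a|\ge\frac45\zeta$. The vector $v=e_a-Pe_a$ has norm at most one, and $Z'v=0$. Therefore
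$$|Z'+Z''|\ge|Z''v|\ge\tfrac45\zeta-\frac{2q\zeta}{10q}\ge\tfrac12\zeta. \qquad ∎$$

## 4. Proof of the density estimate

Assume (s.c) throughout this section, and write $\kappa=1/\varepsilon$. Since $S_n\ge(m\rho^{\kappa s})^n$, we have
$$m\le\rho^{-\kappa^2}. \tag{4.1}$$
For a $d\times d$ matrix $B$ with $\|B\|\le1$, put
$$C_v=I-BB^{\mathsf T}+BA_vA_v^{\mathsf T}B^{\mathsf T}.$$
Then $C_{va}\le C_v$ and $\rho^{2\kappa|v|}I\le C_v\le I$. A *state* is a pair $(B,\nu)$, where $\nu$ is a Borel measure on $\Sigma$ satisfying
$$\nu([v])\le\rho^{\varepsilon|v|}(\det C_v)^{1/2}\quad\text{for all words }v. \tag{4.2}$$
In particular $\nu(\Sigma)\le1$. The distance between two states is $\|B-B'\|+\|\nu-\nu'\|$. Let $\mathcal N(C)$ be the centred Gaussian measure with covariance $C$, and let $G_C$ be its density when $C>0$.

**Proposition 4.1.** *Given $d$, $\varepsilon$ and $D$, the following holds if $\rho$ is small enough. Let $\mathcal S$ be a set of states having, for each $r\in(0,1)$, an $r$-dense subset of cardinality $O(r^{-D})$. Then for almost every $t$ there is $C_t<\infty$ such that, for all $(B,\nu)\in\mathcal S$, the measure*
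$$\big((B\Pi_t)_*\nu\big)*\mathcal N(I-BB^{\mathsf T})$$
*has a Hölder continuous density bounded by $C_t$.*

We give $t$ the standard Gaussian distribution, which has the same null sets as Lebesgue measure. The density will be the limit of
$$f_n(y)=\int G_{C_{\omega|_n}}(y-B\Pi_t\omega)\,d\nu(\omega).$$
Set
$$\theta=\frac{\varepsilon^2}{2d},\qquad \delta=\frac1{\lceil32\varepsilon^{-3}\rceil},\qquad \gamma=\frac{\varepsilon\delta\theta}{16},\qquad L=(d+2)\kappa+1 .$$
Choose a multiple $q$ of $2/\delta$ with $\gamma q/2>L(D+d)$. With $N$ as in (3.2), we require that
$$\big(2(2q+1)(N+q)\big)^2\rho^{\varepsilon\delta/8}\le1. \tag{4.3}$$
This implies $\rho\le1/(10q)$ and $N\rho^{\varepsilon/2}\le1/2$.

Fix a state and $n\ge1$. For $\boldsymbol\omega=(\omega^1,\dots,\omega^q)\in\Sigma^q$ and $\boldsymbol\xi=(\xi_1,\dots,\xi_q)\in(\mathbb R^d)^q$, write
$$Z=\sum_jZ(\omega^j,B^{\mathsf T}\xi_j),\qquad \zeta_{j,i}=|A_{\omega^j|_i}^{\mathsf T}B^{\mathsf T}\xi_j|,\qquad Q(\boldsymbol\xi)=|Z|^2+\sum_j\langle C_{\omega^j|_{n+1}}\xi_j,\xi_j\rangle .$$
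Note that $\zeta_{j,i+1}\le\rho\,\zeta_{j,i}$.

**Lemma 4.2.** *There is a Borel function $F\ge1$ on $\Sigma^q$ such that*
$$\int e^{-Q(\boldsymbol\xi)/4}\,d\boldsymbol\xi\le(16\pi)^{dq/2}F(\boldsymbol\omega),\qquad \int F^{1+\theta}\,d\nu^q\le2^q .$$

*Proof.* Let $n_j$ be the least $i\le n$ such that $\omega^j_{i+1}\notin\mathcal B(\omega^1,\dots,\omega^{j-1},\omega^j|_i)$. If there is no such $i$, put $n_j=n+1$. Define
$$F=\prod_j(\det C_{\omega^j|_{n_j}})^{-1/2}.$$

Taking successive Schur complements gives $\det Q=\prod_j\det Q_j$, where
$$Q_j(\xi)=\min_{\xi_1,\dots,\xi_{j-1}}Q(\xi_1,\dots,\xi_{j-1},\xi,0,\dots,0).$$
If $n_j\le n$, apply Lemma 3.2 to the prefixes $\omega^1,\dots,\omega^{j-1},\omega^j|_{n_j}$. It gives
$$Q_j(\xi)\ge\tfrac14|A^{\mathsf T}_{\omega^j|_{n_j}}B^{\mathsf T}\xi|^2+\langle(I-BB^{\mathsf T})\xi,\xi\rangle\ge\tfrac14\langle C_{\omega^j|_{n_j}}\xi,\xi\rangle .$$
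If $n_j=n+1$, the final bound is immediate from the definition of $Q$. The first assertion now follows by evaluating the Gaussian integral.

Fix $\omega^1,\dots,\omega^{j-1}$. By (3.2), on the set $\{n_j=i\}$ the prefix $\omega^j|_i$ takes at most $N^i$ values. For $|v|=i$, (4.2) gives
$$\nu([v])(\det C_v)^{-(1+\theta)/2}\le\rho^{\varepsilon i-d\kappa\theta i}=\rho^{\varepsilon i/2}.$$
Thus the $j$-th factor of $F^{1+\theta}$ has integral in $\omega^j$ at most $\sum_i(N\rho^{\varepsilon/2})^i\le2$. Integrate over $\omega^q,\dots,\omega^1$ in this order. ∎

Put $R=\rho^{-n/4}$. Call $\boldsymbol\omega$ *resonant* if there is $\boldsymbol\xi$ such that

1. $|Z|<R/2$;
2. $\zeta_{j,n+1}<R$ for all $j$;
3. $\zeta_{j,n}>1/R$ for at least $q/2$ indices $j$.

The resonant tuples form an open set $\mathcal R$. The next lemma gives a saving whose exponent is proportional to $q$.

**Lemma 4.3.** $\nu^q(\mathcal R)\le\rho^{\varepsilon\delta qn/8}$.

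*Proof.* Take $\boldsymbol\omega\in\mathcal R$ and a corresponding $\boldsymbol\xi$. Let $J_0$ be the set of indices in (3). Give the letter $\omega^j_{i+1}$ the *size* $\zeta_{j,i}$, and call it *large* if its size is at least $R$. The large letters of each word form a prefix. By (2), this prefix has length at most $n+1$. For $j\in J_0$ it has length at least $n/2$, because $\zeta_{j,i}\ge\rho^{-n/2}/R=R$ for $i\le n/2$.

List the large letters of all $q$ words in order of non-increasing size. Just before a letter $a$ is listed, the letters already listed form prefixes $u^1,\dots,u^q$, and $a$ has the largest size among the $q$ next letters. By (1) and Lemma 3.2,

- either $a\in\mathcal B(u^1,\dots,u^q)$,
- or $a$ equals the next letter of another word.

Whenever the first alternative fails, choose one such word and call it the *partner* of this occurrence of $a$.

For $J\subset J_0$, call an entry of the list *free* if both its own word and its partner have indices in $J$. Choose $J$ uniformly among the subsets of $J_0$ of cardinality $\delta q$. Two given indices both lie in $J$ with probability at most $4\delta^2$. So some $J$ has at most $4\delta^2q(n+1)\le8\delta^2qn$ free entries.

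Record this $J$, the index of the word containing each entry, and which entries are free. There are at most $2^q(2q+1)^{q(n+1)}$ possible records. Fix a record and the words $\omega^j$ with $j\notin J$. We reconstruct the large letters of the remaining words in the listed order.

A free letter has at most $m$ possible values. Any other letter either belongs to $\mathcal B(u^1,\dots,u^q)$, which is already determined, or is the next letter of a known word. It therefore has at most $N+q$ possible values. Consequently $(\omega^j)_{j\in J}$ lies in one of at most $m^{8\delta^2qn}(N+q)^{q(n+1)}$ products of cylinders. By (4.2), each product has measure at most $\rho^{\varepsilon\delta qn/2}$. Fubini's theorem gives
$$\nu^q(\mathcal R)\le\big(2(2q+1)(N+q)\big)^{2qn}\,m^{8\delta^2qn}\,\rho^{\varepsilon\delta qn/2}.$$
The first factor is at most $\rho^{-\varepsilon\delta qn/8}$, by (4.3). The second is at most $\rho^{-\varepsilon\delta qn/4}$, by (4.1) and the choice of $\delta$. ∎

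**Lemma 4.4.** *There is $C$, independent of $n$, $y$ and the state, such that*
$$\mathbb E\,|f_{n+1}(y)-f_n(y)|^q\le C\rho^{\gamma qn}.$$

*Proof.* We use the formula
$$G_C(z)=(2\pi)^{-d}\int e^{\mathrm i\langle\xi,z\rangle-\langle C\xi,\xi\rangle/2}\,d\xi. \tag{4.4}$$
The Fourier multipliers of the differences satisfy
$$0\le e^{-\langle C_{\omega^j|_{n+1}}\xi_j,\xi_j\rangle/2}-e^{-\langle C_{\omega^j|_n}\xi_j,\xi_j\rangle/2}\le\min\{1,\zeta_{j,n}^2\}\,e^{-\langle C_{\omega^j|_{n+1}}\xi_j,\xi_j\rangle/2}.$$
Since $q$ is even, we can expand the $q$-th power. By (3.1), taking the expectation produces the factor $e^{-|Z|^2/2}$. As $Q\ge|Z|^2+\sum_j\zeta_{j,n+1}^2$, we obtain
$$\mathbb E\,|f_{n+1}(y)-f_n(y)|^q\le\iint h\,e^{-Q/4}\,d\boldsymbol\xi\,d\nu^q,\qquad h=e^{-|Z|^2/4}\prod_j\min\{1,\zeta_{j,n}^2\}\,e^{-\zeta_{j,n+1}^2/4}.$$

Always $h\le1$. If $\boldsymbol\omega\notin\mathcal R$, then one of (1)–(3) fails for each $\boldsymbol\xi$, so
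$$h\le\max\{e^{-R^2/16},R^{-q}\}\le C\rho^{qn/4}.$$
By Lemma 4.2, the moment is at most $C\rho^{qn/4}+C\int_{\mathcal R}F\,d\nu^q$. Hölder's inequality and Lemmas 4.2 and 4.3 give
$$\int_{\mathcal R}F\,d\nu^q\le2^q\,\nu^q(\mathcal R)^{\theta/(1+\theta)}\le2^q\rho^{\gamma qn}. \qquad ∎$$

*Proof of Proposition 4.1.* For each $n$, choose a $\rho^{Ln}$-dense subset of $\mathcal S\times B(0,n)$ with $O(n^d\rho^{-L(D+d)n})$ elements. At each of them, Lemma 4.4 and Markov's inequality show that $|f_{n+1}(y)-f_n(y)|>\rho^{\gamma n/2}$ with probability at most $C\rho^{\gamma qn/2}$. By the choice of $q$ and the Borel–Cantelli lemma, for almost every $t$ this happens for only finitely many $n$. Fix such a $t$.

By (4.4), on the convex set $\{C\ge\rho^{2\kappa n}I\}$ the function $G_C(z)$ and its first derivatives in $z$ and $C$ are $O(\rho^{-(d+2)\kappa n})$. Hence $f_n(y)$ is Lipschitz in $(B,\nu,y)$, with constant $O_t(\rho^{-(d+2)\kappa n})$. Passing from the finite subset to all of $\mathcal S\times B(0,n)$ therefore changes $f_{n+1}-f_n$ by $O_t(\rho^n)$.

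For $|y|>n$ and large $n$, both $f_n(y)$ and $f_{n+1}(y)$ are at most $\rho^{-d\kappa(n+1)}e^{-n^2/8}$, because $\Pi_t$ is bounded and $C_v\le I$. Altogether,
$$\sup_{\mathcal S}\|f_{n+1}-f_n\|_\infty=O_t(\rho^{\gamma n/2}).$$
Since $f_0\le1$, the functions $f_n$ converge uniformly to a function $f$ that is bounded uniformly over $\mathcal S$. The exponential rate of convergence and the Lipschitz bound for $f_n$ show that $f$ is Hölder continuous. Finally $C_{\omega|_n}\to I-BB^{\mathsf T}$, so the measures $f_n(y)\,dy$ converge weakly to the stated convolution. Thus $f$ is its density. ∎

## 5. Proofs of Theorems 1.1 and 1.4

Choose $\rho_0$ so that Proposition 4.1 applies with $D=3\cdot4^d/\varepsilon$ whenever $\rho\le\rho_0$.

Suppose first that $s<d$. Then $\varepsilon\le\sigma\le1-\varepsilon$. For an invertible matrix $M$ with $\alpha_{k+1}(M)\le1$, put
$$\Lambda=(I+MM^{\mathsf T})^{-1/2},\qquad B=\Lambda M,\qquad X=(\det\Lambda)M^{\wedge k},\qquad Y=(\det\Lambda)M^{\wedge(k+1)}. \tag{5.1}$$
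The operators $B,X,Y$ have norm at most one. Also $I-BB^{\mathsf T}=\Lambda^2$ and $\mu_{(X,Y)}=(\det\Lambda)\mu_M$. Since $C_v=\Lambda(I+MA_vA_v^{\mathsf T}M^{\mathsf T})\Lambda$,
$$(\det C_v)^{1/2}\ge(\det\Lambda)\prod_{j\le k}\alpha_j(MA_v).$$
Moreover $\alpha_{k+1}(MA_v)\le\rho^{|v|}$. So Lemma 3.1(a) gives
$$\mu_{(X,Y)}([v])\le(\det\Lambda)\,\varphi^s(MA_v)\le\rho^{\varepsilon|v|}(\det C_v)^{1/2}.$$
Thus $(B,\mu_{(X,Y)})$ is a state.

Let $\mathcal S$ consist of the pairs $(B,\mu_{(X,Y)})$ with $(B,X,Y)$ in the closure of the set of triples (5.1). Condition (4.2) passes to limits, so these pairs are all states. The triples form a bounded subset of a space of dimension at most $3\cdot4^d$. By Lemma 3.1(c), $\mathcal S$ therefore satisfies the hypothesis of Proposition 4.1. Fix $t$ for which its conclusion holds.

*Proof of Theorem 1.1.* For the state arising from $M$, the density at the point $\Lambda y$ equals
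$$(2\pi)^{-d/2}\int e^{-|y-M\Pi_t\omega|^2/2}\,d\mu_M(\omega).$$
Hence $\mu_M\{\omega:|M\Pi_t\omega-y|\le1\}\le C$, uniformly in $M$ and $y$.

Let $u\in\Delta_r$. Take $M=A_u/r$ and $y=(x-T_u(0))/r$. By Lemma 3.1(b), $\mu([uv])=r^s\mu_M([v])$. Consequently
$$\mu\big([u]\cap\Pi_t^{-1}B(x,r)\big)\le Cr^s .$$
Under (b.n), only boundedly many $u\in\Delta_r$ contribute, so $(\Pi_t)_*\mu(B(x,r))\le C'r^s$. The mass distribution principle gives (a).

For (b), the covers used in (2.1) give $\mathcal H^s(K_t)\le C\sup_nS_n$. Under (z.d), Lemma 3.1(d) yields $S_n\le1/c$. In the diagonal case, $\varphi^s(A_u)$ is the maximum of $d!$ multiplicative functions of $u$, one for each ordering of the coordinates. Each of them has sum at most one over single letters, since $S_n^{1/n}\to1$. Therefore $S_n\le d!$. ∎

*Proof of Theorem 1.4.* For (a), let $\nu$ be the Bernoulli measure with weights $|\det A_a|^{s/d}$, which sum to one. Then $\nu([v])\le\rho^{(s-d)|v|}|\det A_v|$, so $(I,\nu)$ is a state. Proposition 4.1, applied to this single state, shows that $(\Pi_t)_*\nu$ has a Hölder continuous density. This density is positive on some ball, which must lie in $K_t$.

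For (b), keep $\mathcal S$ and $t$ as above, and let $P$ be any orthogonal projection of rank $k$. Take $M=\tau P+(I-P)$ in (5.1), and let $\tau\to\infty$ along a sequence for which the triples converge. We obtain a state $(B,\nu)\in\mathcal S$ with $B=P+(I-P)/\sqrt2$. Lemma 3.1(c),(d) give $\nu(\Sigma)\ge c\,2^{-d/2}>0$.

The convolution in Proposition 4.1 is then a non-zero measure with continuous density. It is carried by $P^{-1}(PK_t)$, because $I-BB^{\mathsf T}=(I-P)/2$. So $P^{-1}(PK_t)$ contains a ball, and $PK_t$ has non-empty interior in the range of $P$. ∎

## 6. Proof of Theorem 1.2

Assume (d.s) and $s<d$, fix $t$, and write $K=K_t$. We may suppose that $K$ is not a point. By Lemma 3.1,
$$c\,\varphi^s(A_u)\le\mu([u])\le\varphi^s(A_u). \tag{6.1}$$
Put $C_0=\operatorname{diam}K+1$ and $\beta=\max\{0,s-d+1\}$.

A *cluster of size* $\lambda\in(0,1]$ is a non-empty finite set $\mathcal F$ of words, none a prefix of another, together with a line $\ell$ through a point $x\in K$, such that for every $w\in\mathcal F$:

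- the singular values of $\lambda^{-1}A_w$ lie in $(\frac12,2)$;
- $T_w(K)$ lies in the open $C_0\lambda$-neighbourhood of $\ell$.

**Lemma 6.1.** *There is $C$ such that every cluster satisfies $\mathcal H^s_\infty(K)\le C/(\lambda^\beta\#\mathcal F)$.*

*Proof.* Let $E=\bigcup_{w\in\mathcal F}T_w(K)$ and $D_0=\operatorname{diag}(1,\dots,1,\lambda)$. Choose $O\in SO(d)$ taking the direction of $\ell$ to the last coordinate axis. Whenever $\|H-I\|<\lambda/2$,
$$D_0OH(E-x)\subset B(0,C\lambda). \tag{6.2}$$
By (d.s) and compactness of $SO(d)$, there is a finite set $\mathcal V$ of words with the following property. For each $V\in SO(d)$, some $v\in\mathcal V$ satisfies
$$A_v=c_vV^{-1}D_0OH,\qquad c_v>0,\quad\|H-I\|<\lambda/2 .$$

Given a word $u$, take a singular value decomposition $A_u=UD_1V$ with $V\in SO(d)$ and decreasing diagonal entries. Choose $v$ as above, so that $A_{uv}=c_vUD_1D_0OH$. By (6.2) and (2.1),
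$$\mathcal H^s_\infty(T_{uv}E)\le C(c_v\lambda)^s\varphi^s(A_u).$$
On the other hand, $\varphi^s(D_1D_0)=\lambda^\beta\varphi^s(A_u)$. Hence, for $w\in\mathcal F$,
$$\varphi^s(A_{uvw})\ge4^{-s}(c_v\lambda)^s\lambda^\beta\varphi^s(A_u).$$
Put $\Gamma(u)=\bigcup_{w\in\mathcal F}[uvw]$. By (6.1),
$$\mathcal H^s_\infty(\Pi_t\Gamma(u))\le\frac{C}{\lambda^\beta\#\mathcal F}\,\mu(\Gamma(u)),\qquad \mu(\Gamma(u))\ge c'\mu([u]). \tag{6.3}$$
Here $C$ does not depend on the cluster. The constant $c'>0$ may depend on the cluster but not on $u$, because $\mathcal V$ is finite.

Start with the empty word $u$ and remove $\Gamma(u)$. Split the rest into finitely many disjoint cylinders, and repeat the operation in each of them. By (6.3), the removed sets project to a set of content at most $C/(\lambda^\beta\#\mathcal F)$. After $j$ stages the remaining cylinders have total mass at most $(1-c')^j$. By (2.1) and (6.1), their projection has content $O((1-c')^j)$. Let $j\to\infty$. ∎

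**Lemma 6.2.** *For each $j\ge0$ there is a cluster with $2^j$ words.*

*Proof.* For $j=0$ take the empty word, $\lambda=1$, and any line meeting $K$. Suppose that $\mathcal F,\lambda,\ell,x$ have been constructed.

Since $K$ is not a point, two maps $T_a,T_b$ have different fixed points $x_a,x_b$. Let $e$ be the unit vector in the direction of $x_a-x_b$, and choose $O\in SO(d)$ taking the direction of $\ell$ to $e$. The conditions defining a cluster are strict. So the following holds for all matrices $G$ close enough to $O$, all unit vectors $e'$ close enough to $e$, and all $w\in\mathcal F$: the singular values of $\lambda^{-1}GA_w$ lie in $(\frac12,2)$, and $G(T_w(K)-x)$ lies in the open $C_0\lambda$-neighbourhood of $\mathbb Re'$.

Let $n$ be large. The matrices $A_a^{2n}$ and $A_b^{2n}$ have positive determinant. By (d.s), we can therefore choose a word $w^1$ beginning with $a^{2n}$, a word $w^2$ beginning with $b^{2n}$, a word $w^3$, and numbers $\lambda_i>0$ such that
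$$A_{w^1}/\lambda_1,\qquad A_{w^2}/\lambda_2,\qquad A_{w^3}/\lambda_3$$
are as close as we wish to $I$, $I$ and $O$, respectively. Put
$$u=w^1w^2w^3,\qquad u'=w^2w^1w^3,\qquad \lambda'=\lambda_1\lambda_2\lambda_3 .$$
Both $A_u/\lambda'$ and $A_{u'}/\lambda'$ are close to $O$. For large $n$ we have $\lambda'\le1$, and the points $T_u(x),T_{u'}(x)\in K$ are close to $x_a,x_b$. So the line $\ell'$ through them has direction close to $e$. It follows that $\{uw,u'w:w\in\mathcal F\}$, with the line $\ell'$, is a cluster of size $\lambda\lambda'$. ∎

*Proof of Theorem 1.2.* It suffices to show that $\mathcal H^s_\infty(K)=0$. In case (a), $\beta=0$, so this follows from Lemmas 6.1 and 6.2.

In case (b), every set $T_w(K)$ with $w\in\{1,2\}^n$ has diameter $\lambda^n\operatorname{diam}K$ and meets a fixed line through the fixed points of $T_1$ and $T_2$. Thus $\{1,2\}^n$ is a cluster of size $\lambda^n$. Lemma 6.1 gives $\mathcal H^s_\infty(K)\le C(2\lambda^\beta)^{-n}\to0$. ∎

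## 7. Examples

**Example 7.1.** Let $d\ge2$, $m\ge5$ and $A_a=\rho O_a$, with $\rho$ small. Choose $O_3,O_4$ generating a dense subgroup of $SO(d)$. Let $O_5=\operatorname{diag}(1,\dots,1,\frac12)$, and let every other $O_a$ be $I$.

The closed semigroup generated by the matrices, normalized to determinant one, contains $SO(d)$ and a non-scalar diagonal matrix. It contains the inverse of this matrix too, as the product of its other cyclic permutations. It is therefore a group. Since $SO(d)$ is a maximal subgroup of $SL_d(\mathbb R)$, condition (d.s) holds.

There is $c_d>0$ such that, for $m\le c_d\rho^{-d}$, an open set of $t$ is strongly separated: place the images of the unit ball disjointly inside it. Moreover $(m-1)\rho^s\le1\le m\rho^s$. We obtain three regimes.

- If $m<\rho^{1-d}$, then $s<d-1$, and $\mathcal H^s(K_t)=0$ for all $t$.
- If $\rho^{1-d}+1<m<2\rho^{1-d}$, then $s>d-1$ and $\rho^{s-d+1}>\frac12$. Again $\mathcal H^s(K_t)=0$ for all $t$, however small $\rho$ is.
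- If $\rho^{1-d-\varepsilon}+1\le m\le\rho^{-d+\varepsilon}$, with $\varepsilon<1/d$ fixed and $\rho$ small enough, then $0<\mathcal H^s(K_t)<+\infty$ for almost every strongly separated $t$.

The first regime persists under perturbation of the matrices, by the following proposition.

**Proposition 7.2.** *Among tuples with positive determinants,* (d.s) *is an open condition.*

*Proof.* Normalize all determinants to one, and let $U$ be a compact neighbourhood of $I$ in $SL_d(\mathbb R)$. Suppose that (d.s) holds. By compactness there is a finite set of words such that, for each $g\in U$ and each letter $a$, some $v$ in this set satisfies $gA_{av}\in\operatorname{int}U$. This property persists for nearby tuples.

For such a tuple and a fixed letter $a$, construct a sequence $g_{j+1}=g_jA_{av_j}$ in $U$. Some products $g_j^{-1}g_{j'}$ with $j<j'$ come arbitrarily close to $I$, and each has the form $A_aA_w$. So the closed semigroup generated by the tuple contains every $A_a^{-1}$, and is a group.

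By [12, Theorem 2.1], there is a neighbourhood of $I$ in which any elements whose logarithms generate $\mathfrak{sl}_d(\mathbb R)$ generate a dense subgroup. The original semigroup contains finitely many elements of this neighbourhood whose logarithms span $\mathfrak{sl}_d(\mathbb R)$. The same words have this property for nearby tuples. ∎

**Example 7.3.** Take a Barański carpet or sponge in $\mathbb R^d$ with disjoint first-level boxes and affinity dimension $d-1<s<d$. For large $n$, its $n$-th iterate satisfies the hypotheses of Theorem 1.1. Move each level-$n$ box by its own small vector. Strong separation persists, so for almost every choice of these vectors the new attractor has positive finite $\mathcal H^s$-measure.

If we start from a Bedford–McMullen carpet with non-uniform fibres, the unperturbed set has Hausdorff dimension less than $s$, and infinite measure in that dimension [20]. In particular, "almost every" cannot be replaced by "every" in Theorem 1.1.
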